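\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fS}{\mathfrak S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\tp}[1]{\mathfrak L(#1)}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\LMC}[1]{\mathcal{LMC}(#1)}
\newcommand{\LMR}[1]{\mathcal{LMR}(#1)}
\DeclareMathOperator{\Peak}{Peak}

\title{Stanley symmetric functions for lattices from graph associahedra:\\ filled graphs to signed permutations}
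\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every connected filled graph $G$ has a tubing lattice $\tp G$, a quotient of the weak order whose Hasse diagram is the graph of a graph associahedron. The complete graph gives the weak order and the path gives the Tamari lattice. Dahlberg and Fishel described the maximum length chains when $G$ is a lollipop, and suggested that their quasisymmetric positivity results belong to a larger theory extending Stanley's symmetric function.

We give such a theory for the maximum length chains of all these lattices. The chains are the reduced words of certain signed permutations, one for each increasing path through $G$. Their generating function by peak set is therefore symmetric and Schur $Q$-positive. We also prove a converse. Among all lattice quotients of the weak order on $\fS_N$ of height $\binom N2$, this symmetry, required on every interval of the longest chains, holds for the tubing lattices and for exactly one other quotient. For lollipops we count the chains by a determinant which contains the formulas of Stanley and of Fishel and Nelson.
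\end{abstract}

\tableofcontents

\section{Introduction}

Stanley \cite{stan84} counted the maximal chains of the weak order on $\fS_N$ by showing that their generating function by descent set is the staircase Schur function, and Edelman and Greene \cite{EG} explained this with an insertion algorithm. Fishel and Nelson \cite{FN} found that the longest chains of the Tamari lattice are counted by shifted staircase tableaux. The two lattices are the extreme members of the family of tubing lattices $\tp G$, where $G$ is a connected filled graph on $[N]$ \cite{BM}.

Dahlberg and Fishel \cite{DF} connected the two results through the lollipop graphs $L_{m,n}$. They matched the maximum length chains of $\tp{L_{m,n}}$ with partially shiftable tableaux, and they expanded the corresponding part of Stanley's function in Young quasisymmetric Schur functions. That part is not symmetric in general, and the lollipops are only $N-1$ of the Catalan many connected filled graphs on $[N]$.

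In this paper, we treat all connected filled graphs and obtain symmetric functions. The method is to read a reduced word of type $A$, without changing any letter, as a word of type $B$. The \emph{front} of a chain in the weak order is the sequence of distinct values which occupy the first position. To each increasing sequence $H$ from $1$ to $N$ we attach an explicit signed permutation $v_H$. Our first main result describes the set $\LMC G$ of maximum length chains of $\tp G$.

\begin{theorem*}[\ref{thm:equiv}]
Let $G$ be a connected filled graph on $[N]$ and let $\rho$ be a reduced word of the longest permutation. The following are equivalent.
\begin{enumerate}
\item The chain of $\rho$ is in $\LMC G$.
\item The front of $\rho$ is a path in $G$.
\item The word $\rho$ is a reduced word of $v_H$ for an increasing path $H$ from $1$ to $N$ in $G$.
\end{enumerate}
Moreover, every reduced word of such a $v_H$ arises in this way.
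\end{theorem*}

In type $B$ the role of descents is played by peaks. We let $\cP_G$ be the sum, over $\LMC G$, of the peak quasisymmetric functions of the words. Our second main result gives a Stanley symmetric function and an insertion bijection for every tubing lattice. Here $g^\lambda$ is the number of standard shifted tableaux of shape $\lambda$.

\begin{theorem*}[\ref{thm:Qpos}]
For every connected filled graph $G$,
\[
\cP_G=\sum_\lambda e_\lambda(G)\,Q_\lambda
\qquad\text{and}\qquad
|\LMC G|=\sum_\lambda e_\lambda(G)\,g^\lambda,
\]
where $e_\lambda(G)$ counts the decomposition words of shape $\lambda$ for the longest permutation whose front is a path in $G$.
\end{theorem*}

For lollipops the whole sum is one skew Schur $Q$-function, which leads to a closed formula.

\begin{theorem*}[\ref{thm:det}]
Let $m\ge2$, $n\ge0$ and $N=m+n$, and set $\lambda_i=N-i+\max(m-1-i,0)$ for $i\in[N-1]$. Then
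\[
|\LMC{L_{m,n}}|=\binom N2!\;
\frac{\det\bigl(\lambda_i^{\,\lambda_j-1}\bigr)_{i,j\in[N-1]}}
{\prod_i\lambda_i!\,\prod_{i<j}(\lambda_i+\lambda_j)}.
\]
\end{theorem*}

The same generating function can be formed for any lattice quotient of the weak order which still has a chain of length $\binom N2$. We say that such a quotient has \emph{full height}; the Cambrian lattices are examples. There is one function $\cP_\Theta(u,v)$ for each pair $u\le v$ in the \emph{spine}, the union of the longest chains. Our last main result says that the symmetry of these functions characterizes the lattices from graph associahedra, with a single exception $\Xi_N$ for each $N$.

\begin{theorem*}[\ref{thm:class}]
Let $N\ge3$ and let $\Theta$ be a lattice congruence of full height on $\fS_N$. The following are equivalent.
\begin{enumerate}
\item The function $\cP_\Theta(u,v)$ is symmetric for all $u\le v$ in the spine.
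\item The function $\cP_\Theta(u,v)$ is Schur $Q$-positive for all $u\le v$ in the spine.
\item Either $\Theta$ is the tubing congruence of a connected filled graph, or $\Theta=\Xi_N$.
\end{enumerate}
\end{theorem*}

These results concern chains of maximum length. We do not enumerate the shorter maximal chains, and Remark~\ref{rem:limits} shows that the symmetry does not extend to them with the descent sets of \cite{DF}.

We use a good deal of earlier work. Graph associahedra are due to Carr and Devadoss \cite{CD}, and Barnard and McConville \cite{BM} determined which of them give lattice quotients of the weak order. Stanley symmetric functions of signed permutations were developed by Billey and Haiman \cite{BH}, Fomin and Kirillov \cite{FK}, and Lam \cite{Lam}. Our positivity comes from theirs, through the insertion of Kra\'skiewicz \cite{Kr}. The moves in Section~\ref{sec:class} are cases of the type $B$ Coxeter--Knuth relations \cite{BHRY}, and the classification there relies on Reading's description of congruences by arcs \cite{Re04,Re15}. In the language of Goodman and Pollack \cite{GP}, the front is one side of the convex hull of an allowable sequence.

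For the Tamari lattice the longest chains form one commutation class \cite{FN,STWW}, so they are the linear extensions of a poset. The same kind of description holds for trim lattices \cite{Th}, and was recently made explicit for ornamentation lattices \cite{BCLT}. For every connected filled graph other than the path, the longest chains form several commutation classes.

Section~\ref{sec:prelims} collects notation and the results we quote. Section~\ref{sec:tubing} introduces the tubing lattice and the front, and Section~\ref{sec:signed} passes to signed permutations. We derive the Schur $Q$-function expansion in Section~\ref{sec:Q} and the determinant in Section~\ref{sec:lolli}. Section~\ref{sec:class} treats arbitrary lattice quotients.

\section{Preliminaries}\label{sec:prelims}

We write $w=[w(1),\ldots,w(N)]$ for a permutation of $[N]=\{1,\ldots,N\}$, and $\omega_0=[N,\ldots,1]$ for the longest permutation. For integers $a\le b$ we let $[a,b]=\{a,\ldots,b\}$.

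\subsection{The weak order, its chains and its congruences}

The cover relations of the weak order are $u\lessdot us_i$ for $u(i)<u(i+1)$, where $s_i$ exchanges the entries in positions $i$ and $i+1$. Along a chain, two values which are in decreasing order stay in decreasing order. Let $\cR(w)$ be the set of reduced words of $w$. When $u\le v$, the words in $\cR(u^{-1}v)$ record the saturated chains from $u$ to $v$. Unless we say otherwise, the chain of a word starts at the identity.

A \emph{commutation move} exchanges adjacent letters which differ by at least two. A \emph{braid move of level $b$} exchanges the factors $b\,(b+1)\,b$ and $(b+1)\,b\,(b+1)$. By the theorem of Matsumoto and Tits, these moves connect $\cR(w)$ \cite[Theorem 3.3.1]{BB}.

Let $\Theta$ be a lattice congruence on $\fS_N$. Its classes are intervals, and the quotient is isomorphic both to the subposet of their bottom elements and to the subposet of their top elements \cite{Re04}. A cover relation is \emph{contracted} if its ends are in the same class. Let $\LMR\Theta$ be the set of words in $\cR(\omega_0)$ whose chain has no contracted cover.

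\begin{lemma}\label{lem:height}
The congruence $\Theta$ has full height if and only if $\LMR\Theta\ne\emptyset$. In that case the classes on maximum length chains are singletons, and these chains are the chains of the words in $\LMR\Theta$.
\end{lemma}

\begin{proof}
A word in $\LMR\Theta$ gives a chain of length $\binom N2$ in the quotient. Conversely, let $X_0<\cdots<X_M$ be a chain in the quotient. Its bottom elements form a chain in $\fS_N$, as do its top elements, so $M\le\binom N2$. If equality holds, then the bottom and the top of $X_t$ both have rank $t$, so they coincide.
\end{proof}

We therefore regard the spine as a set of permutations.

An \emph{arc} is a triple $(a,b,L)$ with $1\le a<b\le N$ and $L\subseteq\{c:a<c<b\}$. A cover relation which exchanges the values $a<b$ has the arc $(a,b,L)$, where $L$ consists of the values between $a$ and $b$ which stand to the left of them. Every arc occurs for some cover. The \emph{subarcs} of $(a,b,L)$ are the arcs $(a',b',\{c\in L:a'<c<b'\})$ with $a\le a'<b'\le b$. We call $(a,b,L)$ a \emph{right arc} if $L$ is empty and a \emph{left arc} if $L$ contains every value between $a$ and $b$.

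\begin{theorem}[Reading \cite{Re04,Re15}]\label{thm:reading}
Whether a lattice congruence contracts a cover relation depends only on the arc of the cover. Taking the set of uncontracted arcs is a bijection from the lattice congruences on $\fS_N$ to the sets of arcs which are closed under passing to subarcs.
\end{theorem}

\subsection{Signed permutations}

Let $\fB$ be the group of signed permutations $v=[v(2),\ldots,v(N)]$ of $[2,N]$. We write $\bar c$ for $-c$. The generator $t_1$ changes the sign of the entry in position $2$, and for $2\le i<N$ the generator $t_i$ exchanges the entries in positions $i$ and $i+1$. This is the Coxeter group of type $B_{N-1}$, with the usual indices raised by one.

The element $vt_1$ is longer than $v$ if and only if $v(2)>0$. For $i\ge2$, the element $vt_i$ is longer than $v$ if and only if $v(i)<v(i+1)$ \cite[Section 8.1]{BB}. The set $\cR^B(v)$ of reduced words of $v$ is connected by commutation moves, braid moves of level at least $2$, and the move $1212\leftrightarrow2121$ \cite[Theorem 3.3.1]{BB}.

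\subsection{Shifted tableaux and peak functions}

The \emph{peak set} of a word $\rho=\rho_1\cdots\rho_\ell$ is $\Peak(\rho)=\{p:\rho_{p-1}<\rho_p>\rho_{p+1}\}$. For a peak set $S$ define
\[
\Pi_{S,\ell}=\sum 2^{|\{i_1,\ldots,i_\ell\}|}\,x_{i_1}\cdots x_{i_\ell},
\]
where the sum is over all $1\le i_1\le\cdots\le i_\ell$ such that $i_{p-1}<i_{p+1}$ for every $p\in S$. For a set $\cC$ of words of length $\ell$, let
\[
\cP(\cC)=\sum_{\rho\in\cC}\Pi_{\Peak(\rho),\ell}.
\]

Let $\mu\subseteq\lambda$ be strict partitions. The \emph{shifted skew shape} $\lambda/\mu$ has cells $(i,j)$ with $i+\mu_i\le j<i+\lambda_i$. A \emph{standard} tableau fills these cells with $1,2,\ldots$, increasing along rows and down columns, and $g^{\lambda/\mu}$ is the number of standard tableaux. An entry $p$ is a descent of $T$ if $p+1$ is in a lower row. It is in $\Peak(T)$ if $p\ge2$ is a descent and $p-1$ is not. The skew Schur $Q$-function, which is symmetric, satisfies \cite{Ste}
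\begin{equation}\label{eq:Q}
Q_{\lambda/\mu}=\sum_{T\text{ standard of shape }\lambda/\mu}\Pi_{\Peak(T),\,|\lambda|-|\mu|}.
\end{equation}
A function is \emph{Schur $Q$-positive} if it is a nonnegative integer combination of the $Q_\lambda=Q_{\lambda/\emptyset}$.

A word $a_1\cdots a_k$ is \emph{unimodal} if $a_1>\cdots>a_j<\cdots<a_k$ for some $j\in[k]$. A \emph{decomposition word} of strict shape $(\lambda_1,\ldots,\lambda_r)$ is a reduced word $P_r\cdots P_2P_1$ in which each factor $P_i$ has length $\lambda_i$ and is a longest unimodal subsequence of $P_r\cdots P_i$. These are the reading words of standard decomposition tableaux.

\begin{theorem}[Kra\'skiewicz \cite{Kr}, Lam \cite{Lam}; see also \cite{BHRY}]\label{thm:kras}
For $v\in\fB$, Kra\'skiewicz insertion is a bijection $\rho\mapsto(P,T)$ from $\cR^B(v)$ to the pairs consisting of a decomposition word $P\in\cR^B(v)$ and a standard shifted tableau $T$ of the same shape. It satisfies $\Peak(\rho)=\Peak(T)$.
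\end{theorem}

\section{The tubing lattice $\tp G$ and the front of a chain}\label{sec:tubing}

A graph $G$ on $[N]$ is \emph{filled} if $[a,b]$ is a clique whenever $ab$ is an edge with $a<b$. A connected filled graph contains all the edges $\{a,a+1\}$. For such a graph, $\tp G$ is the quotient of $\fS_N$ by a lattice congruence $\Theta_G$ \cite{BM}, the \emph{tubing congruence}. We need only the following description of it.

\begin{lemma}[{\cite[Section 3]{DF}}]\label{lem:cut}
The cover $u\lessdot us_i$ is contracted by $\Theta_G$ if and only if $u(i)$ and $u(i+1)$ are in different components of the subgraph of $G$ induced on $\{u(1),\ldots,u(i+1)\}$.
\end{lemma}

\begin{definition}
The \emph{front} of $\rho\in\cR(w)$ is the sequence $H=(h_0,\ldots,h_k)$ of distinct values which occupy the first position along its chain. Thus $1=h_0<\cdots<h_k=w(1)$, and the $j$th letter $1$ of $\rho$ exchanges $h_{j-1}$ and $h_j$. The \emph{front class} $\cR_H(w)$ is the set of words in $\cR(w)$ with front $H$.
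\end{definition}

\begin{lemma}\label{lem:front}
Let $h$ be in the front of a chain. Until $h$ leaves the first position, it is to the left of all larger values. From the time it reaches the first position, it is to the left of all smaller values.
\end{lemma}

\begin{proof}
While $h$ is first, it is to the left of every other value. Both claims follow, since two values in decreasing order stay in decreasing order.
\end{proof}

Lemma~\ref{lem:cut} imposes a condition on each letter of a word. For a maximal chain, it is enough to check the letters $1$.

\begin{proposition}\label{prop:path}
Let $G$ be a connected filled graph. A word $\rho\in\cR(\omega_0)$ is in $\LMR{\Theta_G}$ if and only if its front is a path in $G$.
\end{proposition}

\begin{proof}
Let the front be $1=h_0<\cdots<h_k=N$. By Lemma~\ref{lem:cut}, the cover given by the $j$th letter $1$ is uncontracted exactly when $h_{j-1}h_j$ is an edge. So the condition is necessary.

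Now suppose that the front is a path. Let $w$ be on the chain, with $w(1)=h_j$, and let $S=\{w(1),\ldots,w(i)\}$. By Lemma~\ref{lem:cut}, it suffices to join every $c\in S\setminus\{h_j\}$ to $h_j$ by a path inside $S$.

If $c>h_j$, choose $r\ge j$ with $h_r<c\le h_{r+1}$. By Lemma~\ref{lem:front}, the values $h_j,\ldots,h_r$ are to the left of $c$ in $w$, so they are in $S$. They form a path, and $h_rc$ is an edge because $G$ is filled.

If $c<h_j$, choose $r\le j$ with $h_{r-1}\le c<h_r$. By Lemma~\ref{lem:front} again, the path $h_r,\ldots,h_j$ lies to the left of $c$ in $w$, and $ch_r$ is an edge.
\end{proof}

We will use two particular words in each front class. The second is needed only in Section~\ref{sec:class}.

\begin{lemma}\label{lem:words}
Let $H=(1=h_0<\cdots<h_k=N)$. There are words $\sigma^H,\tau^H\in\cR_H(\omega_0)$ with the following properties.
\begin{enumerate}
\item The chain of $\sigma^H$ uses the arc $(1,N,\{h_1,\ldots,h_{k-1}\})$.
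\item Each arc used by the chain of $\tau^H$ is a left arc, or is a right arc with both ends in one interval $[h_{j-1},h_j]$. If $k\ge2$, then the left arc with ends $1$ and $N$ is used.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma^H$, move $h_1,h_2,\ldots,h_k$ in turn to the first position, and then sort the remaining positions into decreasing order. Each $h_j$ passes only smaller values. When $N$ passes $1$, the values to their left are $h_1,\ldots,h_{k-1}$.

We build $\tau^H$ in $k$ stages. With $p=h_{j-1}$ and $q=h_j$, stage $j$ starts at $[p,\ldots,2,1,p+1,\ldots,N]$. First, for $b=p+1,\ldots,q$, move $b$ to the left past $1,\ldots,p-1$. These covers have left arcs, and they lead to
\[
[p,p+1,\ldots,q,\;p-1,\ldots,1,\;q+1,\ldots,N].
\]
Next, for $b=q,q-1,\ldots,p+1$, move $b$ to the left past $b-1,\ldots,p$. These covers have right arcs with ends in $[p,q]$, and they lead to $[q,\ldots,1,q+1,\ldots,N]$. During the stage the first entry changes once, from $p$ to $q$. If $k\ge2$, then $p\ge2$ in the last stage, so $N$ passes $1$ in the first part of that stage.
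\end{proof}

In particular, $\Theta_G$ has full height for every connected filled graph $G$.

\section{Maximum length chains in $\tp G$ and signed permutations}\label{sec:signed}

In this section we identify every front class, of every permutation, with the set of reduced words of a signed permutation.

\begin{definition}
Let $H=(h_0,\ldots,h_k)$ be the front of some word in $\cR(w)$. The signed permutation $v_{w,H}\in\fB$ is obtained from $[w(2),\ldots,w(N)]$ by replacing $h_j$ with $-h_{j+1}$ for $0\le j<k$. We write $v_H$ for $v_{\omega_0,H}$.
\end{definition}

For example, if $N=5$ and $H=(1,3,5)$, then $[4,3,2,1]$ becomes $v_H=[4,\bar5,2,\bar3]$.

\begin{proposition}\label{prop:lift}
If $\cR_H(w)$ is nonempty, then $\cR_H(w)=\cR^B(v_{w,H})$ as sets of words. This set is connected by commutation moves and braid moves of level at least $2$.
\end{proposition}

\begin{proof}
We first show by induction on length that a word $\rho\in\cR_H(w)$ is a reduced word of $v=v_{w,H}$. This holds for the empty word. Assume it for $\rho$, and append a letter $i$ with $w(i)<w(i+1)$.

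The value $b=w(i+1)$ has a smaller value to its left, so $b$ is not in $H$ by Lemma~\ref{lem:front}. Hence $v(i+1)=b$.

Suppose $i\ge2$. The front does not change, and the new signed permutation is $vt_i$. The entry $v(i)$ is either $w(i)$ or negative, so $v(i)<b$ and the length increases.

Suppose $i=1$. The front gains the term $h_{k+1}=b$, and $h_k$ moves to position $2$. So the new signed permutation has $-b$ in position $2$ and agrees with $v$ elsewhere. It is $vt_1$, which is longer than $v$ because $v(2)=b>0$. This proves $\cR_H(w)\subseteq\cR^B(v)$.

A commutation move, or a braid move of level at least $2$, takes a word in $\cR(w)$ to a word in $\cR(w)$ with the same front. The only other move needed to connect $\cR^B(v)$ is $1212\leftrightarrow2121$. It never applies to a word in $\cR(w)$, since neither side is reduced in $\fS_N$. Thus $\cR_H(w)$ is a nonempty subset of $\cR^B(v)$ closed under all the moves, and both claims follow.
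\end{proof}

\begin{theorem}\label{thm:equiv}
Let $G$ be a connected filled graph on $[N]$ and let $\rho\in\cR(\omega_0)$. The following are equivalent.
\begin{enumerate}
\item The chain of $\rho$ is in $\LMC G$.
\item The front of $\rho$ is a path in $G$.
\item The word $\rho$ is in $\cR^B(v_H)$ for an increasing path $H$ from $1$ to $N$ in $G$.
\end{enumerate}
Moreover, $\LMR{\Theta_G}$ is the disjoint union of the sets $\cR^B(v_H)$ over these paths.
\end{theorem}

\begin{proof}
The first two statements are equivalent by Lemma~\ref{lem:height} and Proposition~\ref{prop:path}. Each class $\cR_H(\omega_0)$ is nonempty by Lemma~\ref{lem:words}, so it equals $\cR^B(v_H)$ by Proposition~\ref{prop:lift}.
\end{proof}

\section{Maximum length chains in $\tp G$ and a Schur $Q$-function expansion}\label{sec:Q}

Define $\cP_G=\cP(\LMR{\Theta_G})$. Stembridge's map $\vartheta$ \cite{Ste} sends the fundamental quasisymmetric function of the descent set of a word to the function $\Pi$ of its peak set. So $\cP_G$ is the image under $\vartheta$ of the function which Dahlberg and Fishel attach to the maximum length chains of $\tp G$.

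\begin{theorem}\label{thm:Qpos}
Let $G$ be a connected filled graph. Kra\'skiewicz insertion is a bijection from $\LMC G$ to the pairs $(P,T)$, where $P\in\cR(\omega_0)$ is a decomposition word whose front is a path in $G$, and $T$ is a standard shifted tableau of the same shape. If $e_\lambda(G)$ counts these words $P$ of shape $\lambda$, then
\[
\cP_G=\sum_\lambda e_\lambda(G)\,Q_\lambda
\qquad\text{and}\qquad
|\LMC G|=\sum_\lambda e_\lambda(G)\,g^\lambda.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:kras} to each set $\cR^B(v_H)$ in Theorem~\ref{thm:equiv}, and use \eqref{eq:Q}.
\end{proof}

\begin{example}
For $N=4$ the sixteen reduced words of $\omega_0$ fall into four front classes. The decomposition word in each class is in bold.
\[
\begin{array}{c|c|l|c}
H&v_H&\cR_H(\omega_0)&\cP\\\hline
1234&[\bar4,\bar3,\bar2]&\mathbf{121321},\ 123121&Q_{321}\\
134&[\bar4,2,\bar3]&\mathbf{213213},\ 212321,\ 213231,\ 231213,\ 231231&Q_{42}\\
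124&[3,\bar4,\bar2]&\mathbf{123212},\ 132132,\ 132312,\ 312132,\ 312312&Q_{42}\\
14&[3,2,\bar4]&\mathbf{232123},\ 321232,\ 321323,\ 323123&Q_{51}
\end{array}
\]
If $G$ is the complete graph without the edge $14$, which is not a lollipop, then $\cP_G=Q_{321}+2Q_{42}$ and there are twelve chains of maximum length.
\end{example}

\begin{example}\label{ex:five}
The expansion for any $v_H$ can be computed with Billey's transition equation \cite{Bil}. For $N=5$ it gives the following.
\[
\begin{array}{l|l|r}
H&\cP(\cR_H(\omega_0))&|\cR_H(\omega_0)|\\\hline
12345&Q_{4321}&12\\
1235\text{ or }1345&Q_{532}&54\\
1245&Q_{541}+Q_{532}&110\\
125\text{ or }145&Q_{64}+Q_{631}&142\\
135&Q_{631}+Q_{541}&156\\
15&Q_{73}+Q_{721}&98
\end{array}
\]
The eight classes together contain the $768$ reduced words of $\omega_0$.
\end{example}

Stanley's function is defined for every interval of the weak order, and ours has a similar extension. Let $\Theta$ have full height and let $u\le v$ be in its spine. Let $\cR_\Theta(u,v)$ be the set of words in $\cR(u^{-1}v)$ whose chain from $u$ has no contracted cover, and put
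\[
\cP_\Theta(u,v)=\cP(\cR_\Theta(u,v)).
\]
Since $u$ and $v$ are in the spine, there are words $\alpha$ and $\gamma$ leading without contracted covers from the identity to $u$ and from $v$ to $\omega_0$. For any such words and any $\beta\in\cR(u^{-1}v)$,
\begin{equation}\label{eq:splice}
\beta\in\cR_\Theta(u,v)\iff\alpha\beta\gamma\in\LMR\Theta.
\end{equation}

\begin{proposition}\label{prop:intervals}
If $\LMR\Theta$ is a nonempty union of front classes, then $\cP_\Theta(u,v)$ is Schur $Q$-positive for all $u\le v$ in the spine.
\end{proposition}

\begin{proof}
Fix $\alpha$ and $\gamma$ as above. The values in the first position along the chain of $\beta$ from $u$ are the images under $u$ of the front of $\beta$. So the front of $\beta$ determines the front of $\alpha\beta\gamma$. By \eqref{eq:splice}, the set $\cR_\Theta(u,v)$ is a union of front classes of $u^{-1}v$. Now apply Proposition~\ref{prop:lift}, Theorem~\ref{thm:kras} and \eqref{eq:Q}.
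\end{proof}

\section{Counting maximum length chains in $\tp{L_{m,n}}$}\label{sec:lolli}

Throughout this section $m\ge2$, $n\ge0$ and $N=m+n$. The lollipop $L_{m,n}$ is the union of the complete graph on $[m]$ and the path on $[m,N]$. Define strict partitions $\mu\subseteq\lambda$ by
\[
\mu_i=\max(m-1-i,0),\qquad\lambda_i=N-i+\mu_i\qquad(1\le i\le N-1).
\]
We use the tableau description of Dahlberg and Fishel.

\begin{theorem}[{\cite[Theorem 5.18]{DF}}]\label{thm:DF}
The chain of $\rho\in\cR(\omega_0)$ is in $\LMC{L_{m,n}}$ if and only if the Edelman--Greene recording tableau $T$ of $\rho$ satisfies $T_{i,j}<T_{i+1,j-1}$ for $m-1\le i\le N-2$ and $2\le j\le N-i$.
\end{theorem}

\begin{proposition}\label{prop:skew}
We have $\cP_{L_{m,n}}=Q_{\lambda/\mu}$ and $|\LMC{L_{m,n}}|=g^{\lambda/\mu}$.
\end{proposition}

\begin{proof}
The recording tableau gives a bijection from $\cR(\omega_0)$ to the standard Young tableaux of shape $(N-1,\ldots,1)$, and it preserves descent sets \cite{EG}. Slide row $i$ of $T$ so that it begins in column $\max(i,m-1)$. The result has shifted skew shape $\lambda/\mu$.

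For $i<m-1$, the column conditions between rows $i$ and $i+1$ are unchanged. For $i\ge m-1$, the new column conditions are the inequalities in Theorem~\ref{thm:DF}, and together with the row conditions they imply the old ones. So we obtain each standard tableau of shape $\lambda/\mu$ exactly once. No entry changes its row, so peak sets are preserved, and \eqref{eq:Q} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:det}
For $m\ge2$ and $n\ge0$,
\[
|\LMC{L_{m,n}}|=\binom N2!\;
\frac{\det\bigl(\lambda_i^{\,\lambda_j-1}\bigr)_{i,j\in[N-1]}}
{\prod_i\lambda_i!\,\prod_{i<j}(\lambda_i+\lambda_j)}.
\]
\end{theorem}

\begin{proof}
Let $P_\nu=2^{-\ell(\nu)}Q_\nu$, where $\ell(\nu)$ is the number of parts of the strict partition $\nu$. Ivanov \cite[Corollary 1.4, Theorems 1.5 and 1.6]{Iv} proves three facts about the factorial analogues $P^*_\nu$.
\begin{enumerate}
\item The difference $P^*_\nu-P_\nu$ is a linear combination of the $P_\kappa$ with $|\kappa|<|\nu|$.
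\item Evaluating at the parts of strict partitions, $P^*_\nu(\kappa)=0$ unless $\nu\subseteq\kappa$, and $P^*_\nu(\nu)\ne0$.
\item We have $g^{\lambda/\mu}=g^\lambda\,P^*_\mu(\lambda)\,(|\lambda|-|\mu|)!/|\lambda|!$.
\end{enumerate}

Because $\mu$ is a staircase, $P_\mu$ is the Schur function $s_\mu$ \cite[III.8, Example 3]{Mac}. We claim that $P^*_\mu=s_\mu$ as well. A strict partition $\kappa$ with $|\kappa|<|\mu|$ has fewer parts than $\mu$, so $s_\mu(\kappa)=0=P^*_\mu(\kappa)$. By the first fact, $P^*_\mu-s_\mu$ is a combination of the $P^*_\kappa$ with $|\kappa|<|\mu|$. If some coefficient were nonzero, evaluation at a smallest such $\kappa$ would contradict the second fact. This proves the claim.

Since $\mu_j+(N-1)-j=\lambda_j-1$, the bialternant formula and the product formula for $g^\lambda$ \cite[III.8, Example 12]{Mac} give
\[
s_\mu(\lambda_1,\ldots,\lambda_{N-1})=\frac{\det(\lambda_i^{\,\lambda_j-1})}{\prod_{i<j}(\lambda_i-\lambda_j)},
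\qquad
\frac{g^\lambda}{|\lambda|!}=\frac1{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\]
Substitute these in the third fact, with $|\lambda|-|\mu|=\binom N2$, and apply Proposition~\ref{prop:skew}.
\end{proof}

\begin{example}
When $m=2$, the determinant is $\prod_{i<j}(\lambda_i-\lambda_j)$, and we recover the count for the Tamari lattice \cite{FN}. When $n=0$, it is $\prod_{i<j}(\lambda_i^2-\lambda_j^2)$, and we recover Stanley's count \cite{stan84}. For $N=5$ and $m=2,3,4,5$ the formula gives $12$, $66$, $318$ and $768$, in agreement with Example~\ref{ex:five}.
\end{example}

\section{Lattice quotients with a Stanley symmetric function}\label{sec:class}

We now let $N\ge3$ and consider all lattice congruences of full height. Let $\Xi_N$ be the congruence which contracts exactly the arcs $(1,N,L)$ with $L\ne\emptyset$. It exists by Theorem~\ref{thm:reading}. A maximal chain avoids these arcs if and only if it exchanges $1$ and $N$ in the first two positions. Hence $\LMR{\Xi_N}$ is the single front class $\cR_{(1,N)}(\omega_0)$. By Proposition~\ref{prop:path}, $\Xi_N$ is not the tubing congruence of any connected filled graph.

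\begin{theorem}\label{thm:class}
Let $N\ge3$ and let $\Theta$ be a lattice congruence of full height on $\fS_N$. The following are equivalent.
\begin{enumerate}
\item\label{c:sym} The function $\cP_\Theta(u,v)$ is symmetric for all $u\le v$ in the spine.
\item\label{c:pos} The function $\cP_\Theta(u,v)$ is Schur $Q$-positive for all $u\le v$ in the spine.
\item\label{c:graph} Either $\Theta=\Theta_G$ for a connected filled graph $G$, or $\Theta=\Xi_N$.
\item\label{c:front} The set $\LMR\Theta$ is a union of front classes.
\end{enumerate}
\end{theorem}

The proof takes three lemmas. The first finds the moves which symmetry forces, the second shows that these moves connect each front class, and the third recovers the graph. Call a braid move of level $b\ge2$ \emph{anchored} if the letter $b-1$ stands immediately before or immediately after its three letters.

\begin{lemma}\label{lem:local}
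If $\cP_\Theta(u,v)$ is symmetric whenever $u^{-1}v$ has length $4$, then $\LMR\Theta$ is closed under commutation moves and anchored braid moves.
\end{lemma}

\begin{proof}
A commutation move does not change the arcs used by a chain, so it preserves $\LMR\Theta$ by Theorem~\ref{thm:reading}.

Suppose an anchored move of level $b$ applies to a word in $\LMR\Theta$, and let its four letters lead from $u$ to $v$. Write $1,2,3$ for the letters $b-1,b,b+1$. Then $\cR(u^{-1}v)$ is one of
\[
\{1323,\ 1232,\ 3123\}\qquad\text{and}\qquad\{2321,\ 3231,\ 3213\}.
\]
In each set the move exchanges the first two words, and the three peak sets are $\{2\}$, $\{3\}$ and $\emptyset$, in that order.

The coefficient of $x_1^3x_2$ in $\Pi_{S,4}$ is $0$ if $2\in S$ and is $4$ otherwise. The coefficient of $x_1x_2^3$ is $0$ if $3\in S$ and is $4$ otherwise. By symmetry, $\cR_\Theta(u,v)$ has as many words with peak set $\{2\}$ as with peak set $\{3\}$. It contains one of the first two words, so it contains both. Now use \eqref{eq:splice}.
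\end{proof}

\begin{lemma}\label{lem:global}
If $\cC\subseteq\cR(\omega_0)$ is closed under commutation moves and anchored braid moves, then $\cC$ is a union of front classes.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:lift}, it is enough to show that $\cC$ is closed under all braid moves of level $b\ge2$. We use downward induction on $b$, so we may assume closure under moves of level greater than $b$.

Let $\rho\in\cC$ have a factor $\beta$ to which a move of level $b$ applies. Every reduced word of $\omega_0$ contains the letter $b-1$. Reversing all words if necessary, we may assume that it occurs before $\beta$. Between its last such occurrence and $\beta$, every letter is at most $b-2$ or at least $b$. Commute the letters of the first kind to the right of $\beta$. We obtain a word
\[
\alpha\,(b-1)\,\xi\,\gamma\in\cC,
\]
where $\xi$ ends with $\beta$ and has all its letters at least $b$. Let $x$ be the product of $\xi$. Call two words $\xi',\xi''\in\cR(x)$ \emph{equivalent} if $\alpha\,(b-1)\,\xi'\gamma$ and $\alpha\,(b-1)\,\xi''\gamma$ are both in $\cC$ or both outside $\cC$. It suffices to show that all words in $\cR(x)$ are equivalent, since we can then braid $\beta$ and undo the commutations. Commutation moves and braid moves of level greater than $b$ give equivalent words.

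Every word in $\cR(x)$ contains $b$ and has no smaller letter. We first show that it is equivalent to a word with exactly one $b$. Suppose that it has at least two, and write it as $\xi_1\,b\,\eta\,b\,\xi_2$, where the letters of $\xi_1$ and $\eta$ are greater than $b$. The product of $\eta$ has a reduced word with at most one letter $b+1$: first bring the correct value to position $b+1$, and then arrange the later positions. We may replace $\eta$ by that word, using commutation moves and braid moves of level greater than $b$. It does contain $b+1$, as otherwise the two letters $b$ could be made adjacent. Write it as $\eta_1\,(b+1)\,\eta_2$, and commute to reach
\[
\xi_1\eta_1\;b\,(b+1)\,b\;\eta_2\xi_2.
\]
The letter $b-1$ which precedes this word commutes with $\xi_1\eta_1$. Move it next to $b\,(b+1)\,b$, make the anchored move, and move it back. The result is an equivalent word with one letter $b$ fewer.

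Finally, consider two words in $\cR(x)$ with exactly one $b$. After subtracting $b-1$ from every letter, they are reduced words of the same permutation $x'$, and each has one letter $1$. So both have front $(1,x'(1))$. By Proposition~\ref{prop:lift}, the original two words are connected by commutation moves and braid moves of level greater than $b$. Hence they are equivalent.
\end{proof}

\begin{lemma}\label{lem:graph}
If $\LMR\Theta$ is a nonempty union of front classes, then $\Theta=\Theta_G$ for a connected filled graph $G$, or $\Theta=\Xi_N$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of fronts which occur in $\LMR\Theta$.

First suppose that $\mathcal H$ contains some $H\ne(1,N)$. Then $\tau^H\in\LMR\Theta$, so the left arc with ends $1$ and $N$ is uncontracted by Lemma~\ref{lem:words}. All left arcs are subarcs of this one, so they are all uncontracted. Let $G$ be the graph whose edges are the pairs $a<b$ for which the right arc $(a,b,\emptyset)$ is uncontracted. It is filled by Theorem~\ref{thm:reading}. It is connected because $(a,a+1,\emptyset)$ is also a left arc. We claim that
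\begin{equation}\label{eq:arcs}
(a,b,L)\text{ is uncontracted}\iff\{a\}\cup L\cup\{b\},\text{ in increasing order, is a path in }G.
\end{equation}

The subarc between two consecutive elements of $\{a\}\cup L\cup\{b\}$ is a right arc, which gives the forward implication. Conversely, if this set is a path in $G$, then so is $H'=[1,a]\cup L\cup[b,N]$. By Lemma~\ref{lem:words}, the chain of $\tau^{H'}$ uses only uncontracted arcs. Hence $H'\in\mathcal H$, and so $\sigma^{H'}\in\LMR\Theta$. Its chain uses the arc $(1,N,H'\setminus\{1,N\})$, of which $(a,b,L)$ is a subarc. This proves \eqref{eq:arcs}.

By Proposition~\ref{prop:path}, the same argument applies to $\Theta_G$, which admits the front $(1,2,\ldots,N)\ne(1,N)$. The graph it produces is again $G$, by Lemma~\ref{lem:cut} applied to a cover $[a,b,\ldots]\lessdot[b,a,\ldots]$. So $\Theta$ and $\Theta_G$ both satisfy \eqref{eq:arcs}, and they are equal by Theorem~\ref{thm:reading}.

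Now suppose that $\mathcal H=\{(1,N)\}$. A chain with this front may first move $N$ to the first position and then follow any maximal chain on the values $[1,N-1]$. It may also follow any maximal chain on the values $[2,N]$ and then move $1$ to the last position. So every arc whose ends are not $1$ and $N$ is uncontracted, and so is $(1,N,\emptyset)$. If $(1,N,L)$ were uncontracted for some $L\ne\emptyset$, then $\sigma^H$ would be in $\LMR\Theta$ for $H=\{1\}\cup L\cup\{N\}$, contrary to our assumption. Hence $\Theta=\Xi_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Lemmas~\ref{lem:local} and~\ref{lem:global} show that \eqref{c:sym} implies \eqref{c:front}. Proposition~\ref{prop:intervals} shows that \eqref{c:front} implies \eqref{c:pos}, and \eqref{c:pos} implies \eqref{c:sym} because the $Q_\lambda$ are symmetric. Lemma~\ref{lem:graph} shows that \eqref{c:front} implies \eqref{c:graph}. The reverse implication is Proposition~\ref{prop:path} together with the description of $\LMR{\Xi_N}$.
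\end{proof}

\begin{remark}\label{rem:limits}
The theory needs both the use of peaks and the restriction to longest chains.

If descent sets and fundamental quasisymmetric functions are used in place of peak sets, then only the trivial congruence has symmetric functions on all intervals of its spine. Indeed, neither word of a braid move gives a symmetric function by itself, so $\LMR\Theta$ must be closed under all braid moves and equal $\cR(\omega_0)$.

For shorter chains, Dahlberg and Fishel \cite[Section 8]{DF} assign the descent sets $\{3,4\}$ and $\{1,3,4\}$ to the two maximal chains of length five in the Tamari lattice with $N=4$. Under $\vartheta$ these contribute $2\Pi_{\{3\},5}$. This function contains $x_1^3x_2x_3$ but not $x_1x_2^3x_3$, so it is not symmetric.
\end{remark}

\end{document}
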